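\documentclass[11pt]{amsart}

\usepackage{a4wide, amsmath, amsfonts, amssymb, amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{property}{Property}

\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Hol}{\textup{-H\"ol}}

\title[The Euler scheme under Yamada--Watanabe conditions]{Pathwise convergence of the Euler scheme under Yamada--Watanabe conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}


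\begin{document}

\begin{abstract}
Almost sure uniform convergence of the Euler--Maruyama scheme is established for stochastic differential equations of Yamada--Watanabe type. This includes all scalar equations with Lipschitz drift and $\frac12$-H\"older diffusion coefficient, and thus the Cox--Ingersoll--Ross and Wright--Fisher equations in every parameter regime. If the diffusion coefficient has modulus of continuity $\rho$, then the scheme converges almost surely as soon as $\int_r^1 \rho(u)^{-2} \dd u$ grows like a power of $\log(1/r)$ with exponent larger than $\frac12$. This exponent is shown to be optimal, by means of a uniformly elliptic equation which satisfies the Yamada--Watanabe condition, but whose Euler approximations are almost surely unbounded. For H\"older coefficients we also obtain pathwise rates and convergence in $p$-variation. The main tool is a maximal inequality for $N$ Euler approximations with a constant of order $(\log\log N)^2$.
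\end{abstract}

\maketitle

\section{Introduction}

Many of the stochastic differential equations (SDEs) used in finance and population biology have a diffusion coefficient which is not Lipschitz continuous. The standard examples are the square-root diffusions of Cox--Ingersoll--Ross and Wright--Fisher. They are equations of the form
\begin{equation}\label{eq:SDE}
  Y_t = y_0 + \int_0^t b(s,Y_s) \dd s + \int_0^t \sigma(s,Y_s) \dd W_s, \qquad t \in [0,T],
\end{equation}
where $W$ is a Brownian motion, and they are well-posed by the theorem of Yamada and Watanabe \cite{YW71}. In dimension one, this theorem gives a unique strong solution when $b$ is Lipschitz and $\sigma$ has a modulus of continuity $\rho$ such that
\begin{equation}\label{eq:YW}
  \Lambda(r) := \int_r^1 \frac{\mathrm{d}u}{\rho(u)^2} \, \longrightarrow \, \infty \qquad \text{as} \quad r \, \longrightarrow \, 0.
\end{equation}
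The best known case is that of $\frac12$-H\"older coefficients, for which $\Lambda(r) = \log(1/r)$.

The basic numerical method for \eqref{eq:SDE} is the Euler--Maruyama scheme. On the grid $t^n_i = iT/n$ it is given by $Y^n_0 = y_0$ and
\begin{equation}\label{eq:Euler}
  Y^n_t = Y^n_{t^n_i} + b(t^n_i,Y^n_{t^n_i}) (t - t^n_i) + \sigma(t^n_i,Y^n_{t^n_i}) (W_t - W_{t^n_i}), \qquad t \in [t^n_i,t^n_{i+1}].
\end{equation}
Since a simulation works with one sample of $W$ at a time, one would like to know that $Y^n \to Y$ almost surely. For Lipschitz coefficients this is classical; see \cite{Bic81,Kar91,Gyo98,KN07}, and \cite{CCH26} for recent exact asymptotics in the case of additive noise. Localization extends it to coefficients which are locally Lipschitz in a domain that the solution never leaves \cite{Gyo98,JKN09}. For smoother coefficients, rough path theory explains the convergence deterministically. Following Davie \cite{Dav08}, Allan, Kwossek, Liu and Pr\"omel \cite{AKLP23} showed that a single condition on the driving path, Property (RIE), gives convergence in $p$-variation for all $b \in C^2_b$ and $\sigma \in C^3_b$ at once. None of these results applies to a square-root diffusion which reaches its boundary, or to a general H\"older coefficient.

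What is known under \eqref{eq:YW} concerns weaker modes of convergence. Convergence in mean goes back to Yamada \cite{Yam78} and Kaneko and Nakao \cite{KN88}. Gy\"ongy and Krylov \cite{GK96} proved that, for continuous coefficients, pathwise uniqueness implies convergence in probability. For $\gamma$-H\"older $\sigma$, Gy\"ongy and R\'asonyi \cite{GR11} bounded the mean error by $C/\log n$ if $\gamma = \frac12$, and by $Cn^{-(\gamma - 1/2)}$ if $\gamma > \frac12$; see also \cite{NT16,MN23}. These bounds are not summable, and for $\gamma < 1$ the known bounds for higher moments decay no faster. The Borel--Cantelli argument of the Lipschitz theory therefore gives convergence only along sparse subsequences. To the best of our knowledge, almost sure convergence of the whole sequence $(Y^n)_{n \in \N}$ has not been established for the class of $\gamma$-H\"older coefficients for any $\gamma < 1$.

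In the present paper we prove it for all $\gamma \geq \frac12$, and we determine the critical growth exponent of the Yamada--Watanabe integral. Theorem~\ref{thm:main} states that the Euler scheme converges uniformly, almost surely, if
\[
  \Lambda(r) \geq \big(\log \tfrac1r\big)^{\frac12 + \epsilon}
\]
for some $\epsilon > 0$ and all small $r$. A second criterion in the same theorem covers $\rho(u)^2 = u (\log \frac1u)^\beta$ for every $\beta < 1$, while \eqref{eq:YW} holds for such moduli exactly when $\beta \leq 1$. No ellipticity or boundary condition is needed, and the result holds for the systems with diagonal structure considered in \cite{YW71}. In Theorem~\ref{thm:divergence} we construct a uniformly elliptic coefficient with $\Lambda(r) \geq (\log \frac1r)^{1/2 - o(1)}$ for which $\limsup_n Y^n_T = \infty$ almost surely. Hence the exponent $\frac12$ is optimal, and neither pathwise uniqueness nor \eqref{eq:YW} implies pathwise convergence.

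For H\"older coefficients we obtain the pathwise rate $n^{-(\gamma - 1/2) + \epsilon}$ if $\gamma > \frac12$, and $(\log\log n)^{3+\epsilon}/\log n$ if $\gamma = \frac12$. The latter is optimal up to the power of $\log\log n$. Convergence also holds in $p$-variation for every $p > 2$, which is the topology used in \cite{AKLP23}. In contrast to that work, our null set depends on the coefficients, and we do not treat jumps.

The proof estimates many Euler approximations at the same time. We apply It\^o's formula to a smooth version of the maximum of $N$ errors, which takes the place of the smooth version of $|x|$ in \cite{YW71}. With the usual soft maximum (see, e.g., \cite{Cha05}), averaged over its parameter, the It\^o correction is of order $\log N/\log n$ in the $\frac12$-H\"older case. As there are about $n$ schemes with about $n$ steps, this does not tend to zero. Lemma~\ref{lem:hierarchical} provides a smooth maximum for which $\log N$ is replaced by $(\log\log N)^2$. It borrows two familiar devices from the analysis of algorithms, namely smoothing a maximum by random perturbations \cite{KV05}, and giving items geometrically distributed levels \cite{FM85}. What appears to be new is to let each binary digit of the level act on its own range of spatial scales.

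\medskip

\noindent \textbf{Organization of the paper:} Section~\ref{sec:main} contains the convergence theorem and the maximal inequality behind it. In Section~\ref{sec:Holder} we apply these to H\"older coefficients, including square-root diffusions and non-uniform partitions. The divergent example is constructed in Section~\ref{sec:divergence}.

\section{The Euler scheme for equations of Yamada--Watanabe type}\label{sec:main}

\subsection{Essentials on Yamada--Watanabe equations}

Let $W$ be a $d$-dimensional Brownian motion on a filtered probability space $(\Omega,\cF,(\cF_t)_{t \in [0,T]},\P)$ satisfying the usual conditions. We consider \eqref{eq:SDE} with $y_0 \in \R^k$, $b \colon [0,T] \times \R^k \to \R^k$ and $\sigma \colon [0,T] \times \R^k \to \R^{k \times d}$, and write $\sigma^a$ for the $a$-th row of $\sigma$. The supremum norm, the $\alpha$-H\"older seminorm and the $p$-variation of a path are denoted by $\|\cdot\|_\infty$, $\|\cdot\|_{\alpha\Hol}$ and $\|\cdot\|_p$. The notation $\lesssim$ hides a constant which does not depend on the running indices.

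A \emph{modulus} is a continuous, concave, non-decreasing function $\rho \colon [0,\infty) \to [0,\infty)$ which vanishes exactly at $0$. Concavity is no real restriction, as the modulus of continuity of a function on an interval is within a factor of two of its concave majorant. It implies that
\begin{equation}\label{eq:concave}
  \rho(u) \leq \rho(s) \Big(1 + \frac us\Big) \qquad \text{and} \qquad \rho(s) \geq \rho(1) s, \qquad u \geq 0, \quad s \in (0,1].
\end{equation}
Besides the integral $\Lambda$ in \eqref{eq:YW}, we use its truncated version
\[
  \Lambda_*(r) := \int_r^1 \frac{\mathrm{d}u}{u + \rho(u)^2}, \qquad r \in (0,1].
\]

\begin{property}[\textbf{YW}]
Let $\rho$ be a modulus which satisfies \eqref{eq:YW}. We assume that:
\begin{enumerate}
  \item[(i)] for every $m \in \N$ there is a constant $L > 0$ such that, for all $s, t \in [0,T]$, $|x|, |y| \leq m$ and $a = 1, \ldots, k$,
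  \begin{align*}
    |b(t,x) - b(s,y)| &\leq L \big(|x - y| + |t - s|^{\frac12}\big),\\
    |\sigma^a(t,x) - \sigma^a(s,y)| &\leq L \, \rho\big(|x^a - y^a| + |t - s|^{\frac12}\big),
  \end{align*}
  \item[(ii)] the SDE \eqref{eq:SDE} has a solution $Y$ on the whole interval $[0,T]$.
\end{enumerate}
\end{property}

By \cite{YW71}, condition (i) gives a unique strong solution up to an explosion time. Condition (ii) thus only excludes explosion, and it holds, e.g., for coefficients of linear growth.

An \emph{adapted partition} $\cP$ is an increasing sequence of stopping times which starts at $0$ and reaches $T$ after finitely many steps. We write $|\cP|$ for its mesh size, and $\kappa_t$ for its last point in $[0,t]$. The Euler approximation along $\cP$ is the continuous process given by
\[
  Y^{\cP}_t = y_0 + \int_0^t b(\kappa_s,Y^{\cP}_{\kappa_s}) \dd s + \int_0^t \sigma(\kappa_s,Y^{\cP}_{\kappa_s}) \dd W_s, \qquad t \in [0,T].
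\]
For the equidistant partition with $n$ steps we write $\kappa^n$, and the approximation is then the process $Y^n$ in \eqref{eq:Euler}.

\subsection{Convergence of the Euler scheme}

\begin{theorem}\label{thm:main}
Suppose that Property \textup{(YW)} holds with modulus $\rho$. Suppose also that, for some $\epsilon > 0$, one of the following conditions holds for all sufficiently small $r$:
\begin{enumerate}
  \item[(a)] $\Lambda(r) \geq (\log \frac1r)^{\frac12 + \epsilon}$,
  \item[(b)] $\Lambda_*(r) \geq (\log\log \frac1r)^{2 + \epsilon}$.
\end{enumerate}
Then, almost surely,
\[
  \|Y^n - Y\|_\infty \, \longrightarrow \, 0 \qquad \text{as} \quad n \, \longrightarrow \, \infty.
\]
\end{theorem}

\begin{remark}
Both conditions hold for $\rho(u) = u^\gamma$ with $\gamma \in [\frac12,1]$. If $\rho(u)^2 = u (\log \frac1u)^\beta$ near $0$, then \textup{(a)} holds for $\beta < \frac12$, and \textup{(b)} holds for $\beta < 1$. By Theorem~\ref{thm:divergence}, the exponent $\frac12$ in \textup{(a)} cannot be lowered, and the exponent $2$ in \textup{(b)} cannot be lowered below $1$. We do not know the optimal exponent in \textup{(b)}, nor what happens in \textup{(a)} when $\epsilon = 0$.
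\end{remark}

We prepare for the proof with two deterministic lemmas, which construct smooth approximations of the maximum of $N$ numbers. Condition (iii) in the following definition is what controls the second order term in It\^o's formula.

\begin{definition}\label{def:max}
Fix a modulus $\rho$, an integer $N \geq 16$ and $r \in (0,1)$. We call $M \in C^2(\R^N)$ an \emph{$(R,\Theta)$-maximum} if, for all $y \in \R^N$ and $c \in \R$,
\begin{enumerate}
  \item[(i)] $\max_i y_i \leq M(y) \leq \max_i y_i + R$, and $M(y_1 + c, \ldots, y_N + c) = M(y) + c$,
  \item[(ii)] $\partial_i M(y) \geq 0$ for all $i$, and $\partial_{ij} M(y) \leq 0$ for all $i \neq j$,
  \item[(iii)] $\sum_{i \neq j} |\partial_{ij} M(y)| \, \rho(|y_i - y_j| + r)^2 \leq \Theta$.
\end{enumerate}
\end{definition}

The first construction works at a single scale $s$.

\begin{lemma}\label{lem:soft}
For every $s \in [r,1]$ there exists an $(R,\Theta)$-maximum with
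\[
  R = s \sqrt{\log N} \qquad \text{and} \qquad \Theta = 16 \sqrt{\log N} \, \frac{\rho(s)^2}{s}.
\]
\end{lemma}

\begin{proof}
For $\lambda > 0$, let $M_\lambda(y) = \lambda^{-1} \log \sum_i e^{\lambda y_i}$ and $p_i = e^{\lambda y_i}/\sum_j e^{\lambda y_j}$. Then $0 \leq M_\lambda(y) - \max_i y_i \leq \lambda^{-1} \log N$, $\partial_i M_\lambda = p_i$, and $\partial_{ij} M_\lambda = -\lambda p_i p_j$ for $i \neq j$. Let $V_\lambda$ be the variance of $(y_i)$ under the weights $(p_i)$. By \eqref{eq:concave}, we have $\rho(u + r)^2 \leq \rho(s)^2 (8 + 2u^2/s^2)$, so that
\[
  \sum_{i \neq j} |\partial_{ij} M_\lambda(y)| \, \rho(|y_i - y_j| + r)^2 \leq \rho(s)^2 \Big(8 \lambda + \frac{4 \lambda V_\lambda}{s^2}\Big).
\]
The entropy $-\sum_i p_i \log p_i$ takes values in $[0,\log N]$, and its derivative in $\lambda$ is $-\lambda V_\lambda$. Hence $\int_0^\infty \lambda V_\lambda \dd \lambda \leq \log N$. The function $M = \lambda_0^{-1} \int_{\lambda_0}^{2\lambda_0} M_\lambda \dd \lambda$, with $\lambda_0 = \sqrt{\log N}/s$, therefore has the required properties.
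\end{proof}

For $\rho(u) = \sqrt u$ no single scale gives a small $\Theta$. The second construction uses many scales, and is the key step of the paper.

\begin{lemma}\label{lem:hierarchical}
Let $K$ be the smallest integer such that $N \leq 2^{2^K - 1}$, and suppose that $\Lambda_*(r) \geq 8(K+1)$. Then there exists an $(R,\Theta)$-maximum with
\[
  r \leq R \leq \frac{2}{\Lambda_*(r)} \qquad \text{and} \qquad \Theta = \frac{84 (K+1)^2}{\Lambda_*(r)}.
\]
\end{lemma}

\begin{proof}
\emph{Step 1.} We first split $[r,1]$ into ranges of scales. Let $\beta = \Lambda_*(r)/(2(K+1)) \geq 4$, and define $r = r_0 < r_1 < \cdots < r_{K+1} =: R$ by $\Lambda_*(r_l) = \Lambda_*(r) - l\beta$. Since the integrand of $\Lambda_*$ is at most $1/u$, we have $R \leq e^{-\Lambda_*(r)/2} \leq 2/\Lambda_*(r)$ and $r_{l+1} > 3 r_l$. For the same reason,
\[
  \int_{r_l}^{r_{l+1}/3} \frac{\mathrm{d}u}{\rho(3u)^2} = \frac13 \int_{3r_l}^{r_{l+1}} \frac{\mathrm{d}u}{\rho(u)^2} \geq \frac{\beta - \log 3}{3} \geq \frac{\beta}{6}.
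\]
For each $l = 0, \ldots, K$ we can thus choose a smooth probability density $f_l$, compactly supported in $(r_l,r_{l+1}/3)$, such that $f_l(u) \rho(3u)^2 \leq 7/\beta$. If a random variable $\eta$ has one of these densities, then
\begin{equation}\label{eq:tie}
  \E\big[\rho(3\eta)^2 \, \1_{\{|\eta - c| < \delta\}}\big] \leq \frac{14 \delta}{\beta}, \qquad c \in \R, \quad \delta > 0.
\end{equation}

\emph{Step 2.} On an auxiliary probability space, we take the following independent random variables:
\begin{itemize}
  \item $\xi_1, \ldots, \xi_N$, each with density $f_0$,
  \item $\eta_1, \ldots, \eta_K$, where $\eta_l$ has density $f_l$,
  \item \emph{levels} $H_1, \ldots, H_N$ with values in $\{0, \ldots, 2^K - 1\}$, such that $\P(H_i \geq h) = 2^{-h}$ for each $h$ in this set.
\end{itemize}
Let $h = \sum_{l=1}^K d_l(h) 2^{l-1}$ be the binary expansion of $h$, and define
\[
  \zeta_i = \xi_i + \sum_{l=1}^K d_l(H_i) \, \eta_l \qquad \text{and} \qquad M(y) = \E\Big[\max_i \, (y_i + \zeta_i)\Big].
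\]
By induction on $l$, we have $0 < \xi_i + \sum_{l' < l} d_{l'}(H_i) \eta_{l'} < r_l$ for $l = 1, \ldots, K+1$. In particular $0 < \zeta_i < R$, which gives condition (i) of Definition~\ref{def:max}. Moreover, if $H_i > H_j$, and $l$ is the most significant digit in which these levels differ, then $|\zeta_i - \zeta_j - \eta_l| < r_l < \eta_l$, so that
\begin{equation}\label{eq:bonus}
  0 < \zeta_i - \zeta_j < 2 \eta_l.
\end{equation}

As $f_0$ is smooth, so is $M$. Fix $y \in \R^N$ and put $z_i = y_i + \zeta_i$. These values are almost surely distinct. Let $I$ and $J$ be the indices of the largest and the second largest one. Then $\partial_i M(y) = \P(I = i)$, and increasing $y_j$ by $\delta$ shows that
\[
  -\partial_{ij} M(y) = \lim_{\delta \to 0} \frac1\delta \, \P(I = i, \, z_i - z_j < \delta), \qquad i \neq j.
\]
This gives condition (ii). Since the $\xi_i$ are independent with bounded density, the probability that three of the $z_i$ lie within distance $\delta$ of each other is $O(\delta^2)$ as $\delta \to 0$. Writing $E_\delta = \{z_I - z_J < \delta\}$, we deduce that
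\begin{equation}\label{eq:Hessian}
  \sum_{i \neq j} |\partial_{ij} M(y)| \, \rho(|y_i - y_j| + r)^2 = \lim_{\delta \to 0} \frac1\delta \, \E\big[\rho(|y_I - y_J| + r)^2 \, \1_{E_\delta}\big].
\end{equation}
In the remaining steps we bound the expectation on the right-hand side for $\delta \leq r$.

\emph{Step 3.} Consider the part of $E_\delta$ on which $H_I \neq H_J$, and on which $l$ is the most significant digit in which these levels differ. There, by \eqref{eq:bonus},
\[
  |y_I - y_J| + r \leq 2\eta_l + \delta + r \leq 3 \eta_l.
\]
Furthermore, one of $z_I, z_J$ is the maximum of $z_i$ over $\{i : d_l(H_i) = 1\}$, and the other is the maximum over $\{i : d_l(H_i) = 0\}$. The first of these maxima equals $\eta_l$ plus a quantity which does not involve $\eta_l$, and the second does not involve $\eta_l$. Hence, on this part of $E_\delta$, we have $|\eta_l - c_l| < \delta$ for a random variable $c_l$ which is independent of $\eta_l$. By \eqref{eq:tie}, its contribution to the expectation is at most $14\delta/\beta$. Summing over $l$, the event $\{H_I \neq H_J\}$ contributes at most $14 K \delta/\beta$.

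\emph{Step 4.} It remains to consider $E_\delta \cap \{H_I = H_J\}$. For each index $i$, let $J_i$ be the index of the largest $z_j$ with $j \neq i$, and define the event
\[
  A_i = \{H_{J_i} = H_i\} \cap \{y_i > y_j \text{ for every } j \text{ with } H_j > H_i\}.
\]
Note that $A_i$, $z_{J_i}$ and $z_i - \xi_i$ do not involve $\xi_i$.

On $E_\delta \cap \{H_I = H_J\}$, let $i$ be the element of $\{I,J\}$ with the larger value of $\xi$. Then $J_i$ is the other element, $|z_i - z_{J_i}| < \delta$, and $|y_I - y_J| + r \leq \xi_i + \delta + r \leq 3\xi_i$. The event $A_i$ also occurs. Indeed, if $H_j > H_i$ and $y_j \geq y_i$, then $z_j > z_i$ by \eqref{eq:bonus}, which is impossible because $j \notin \{I,J\}$. Conditioning on all variables other than $\xi_i$ and using \eqref{eq:tie}, we see that the contribution of $\{H_I = H_J\}$ is at most
\[
  \sum_{i=1}^N \E\big[\rho(3\xi_i)^2 \, \1_{\{|z_i - z_{J_i}| < \delta\}} \1_{A_i}\big] \leq \frac{14\delta}{\beta} \, \E\bigg[\sum_{i=1}^N \1_{A_i}\bigg].
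\]

Let $G_h$ be the number of indices $i$ of level $h$ such that $y_i > y_j$ for every $j$ of level greater than $h$. Since $J_i = I$ for all $i \neq I$, we have $\sum_i \1_{A_i} \leq 1 + \max_h G_h$. For the top level $h = 2^K - 1$, the choice of $K$ gives $\E[G_h] = N 2^{-h} \leq 1$. For $h < 2^K - 1$, condition on the set of indices of level at least $h$, and list it in order of decreasing $y_i$. Each listed index independently has level exactly $h$ with probability $\frac12$, and $G_h \geq g$ requires this to happen for the first $g$ of them. Thus $\P(G_h \geq g) \leq 2^{-g}$, and
\[
  \E\bigg[\sum_{i=1}^N \1_{A_i}\bigg] \leq 2 + \sum_{g=1}^\infty \min\{1, 2^{K-g}\} = K + 3.
\]
Together with Step 3, this bounds \eqref{eq:Hessian} by $14(2K+3)/\beta \leq 84 (K+1)^2/\Lambda_*(r)$.
\end{proof}

We now turn these lemmas into a maximal inequality for families of Euler approximations. Its size is given by
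\begin{equation}\label{eq:Delta}
  \Delta(N,r) := \min\bigg\{\frac{(\log\log N)^2}{\Lambda_*(r)}, \ \sqrt{\log N} \inf_{s \in [r,1]} \frac{\rho(s)^2}{s}\bigg\}.
\end{equation}

\begin{proposition}\label{prop:maximal}
Suppose that Property \textup{(YW)} holds. Let $0 < \theta < \alpha < \frac12$ and $m \in \N$, and let
\[
  \Omega_m = \{\|Y\|_\infty < m, \ \|W\|_{\alpha\Hol} < m\}.
\]
There exist constants $C > 0$ and $\pi_0 \in (0,1)$ with the following property. If $N \geq 16$, $\pi \in (0,\pi_0]$, and $\cP^1, \ldots, \cP^{N-1}$ are adapted partitions with mesh size at most $\pi$, then
\[
  \P\Big(\Omega_m \cap \Big\{\max_{i < N} \|Y^{\cP^i} - Y\|_\infty \geq x\Big\}\Big) \leq \frac{C \, \Delta(N,\pi^\theta)}{x}, \qquad x \in (0,1].
\]
\end{proposition}

\begin{proof}
Let $r = \pi^\theta$. In this proof we write $Y^i = Y^{\cP^i}$, and $\kappa^i$ for the corresponding time discretization. We add the exact solution to the family by setting $Y^N = Y$ and $\kappa^N_t = t$. The errors $U^i = Y^i - Y$ satisfy $\mathrm{d}U^i_t = \mu^i_t \dd t + \nu^i_t \dd W_t$, where
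\[
  \mu^i_t = b(\kappa^i_t,Y^i_{\kappa^i_t}) - b(t,Y_t) \qquad \text{and} \qquad \nu^i_t = \sigma(\kappa^i_t,Y^i_{\kappa^i_t}) - \sigma(t,Y_t).
\]
Let $\tau$ be the first time $t$ at which $|Y_t| \geq m$, or $\max_i |U^i_t| \geq 1$, or the $\alpha$-H\"older seminorm of $W$ on $[0,t]$ is at least $m$, and let $\tau = T$ if there is no such time. Before time $\tau$, all the processes $Y^i$ stay in the ball of radius $m + 1$, on which $b$ and $\sigma$ are bounded. Hence, for $t < \tau$,
\[
  |Y^i_t - Y^i_{\kappa^i_t}| + |t - \kappa^i_t|^{\frac12} \leq C \pi^\alpha \leq \frac r2,
\]
provided that $\pi_0$ is small enough. With $L$ the constant in Property (YW) for this ball, it follows for $t < \tau$ and all $i, j, a$ that
\begin{equation}\label{eq:coefficients}
  |\mu^i_t| \leq L (|U^i_t| + r) \qquad \text{and} \qquad |\nu^{i,a}_t - \nu^{j,a}_t| \leq L \, \rho\big(|U^{i,a}_t - U^{j,a}_t| + r\big).
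\end{equation}

Let $M$ be an $(R,\Theta)$-maximum, and define
\[
  D_t = \sum_{a=1}^k \Big(M(U^{1,a}_t, \ldots, U^{N,a}_t) + M(-U^{1,a}_t, \ldots, -U^{N,a}_t)\Big).
\]
Since $U^N = 0$, we have $D_t \geq \max_i |U^i_t|$, and clearly $D_0 \leq 2kR$. By Definition~\ref{def:max}, the gradient of $M$ is a probability vector, and the rows of its Hessian sum to zero. In It\^o's formula for each of the $2k$ summands, the first order drift term is therefore at most $L(D_t + r)$. By \eqref{eq:coefficients}, the second order term is
\[
  \frac12 \sum_{i,j} \partial_{ij} M \, \langle \nu^{i,a}_t, \nu^{j,a}_t \rangle = \frac14 \sum_{i \neq j} |\partial_{ij} M| \, |\nu^{i,a}_t - \nu^{j,a}_t|^2 \leq \frac{L^2 \Theta}{4}.
\]
Consequently, the process $e^{-2kLt} (D_t + r + L\Theta/4)$, stopped at $\tau$, is a non-negative supermartingale. On $\Omega_m$, if one of the errors ever reaches $x \leq 1$, then this happens by time $\tau$. The maximal inequality for supermartingales thus bounds the probability in the statement by
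\[
  \frac{e^{2kLT} (2kR + r + L\Theta/4)}{x}.
\]

Lemma~\ref{lem:soft} gives $R + r + \Theta \lesssim \sqrt{\log N} \, \rho(s)^2/s$ for every $s \in [r,1]$, because $s \leq \rho(1)^{-2} \rho(s)^2/s$ by \eqref{eq:concave}. Since $K + 1 \lesssim \log\log N$, Lemma~\ref{lem:hierarchical} gives $R + r + \Theta \lesssim (\log\log N)^2/\Lambda_*(r)$ if $\Lambda_*(r) \geq 8(K+1)$. If $\Lambda_*(r) < 8(K+1)$, then $(\log\log N)^2/\Lambda_*(r) \gtrsim 1$, and the corresponding bound on the probability is trivial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We group the indices $n$ into finite blocks $B_j$, and apply Proposition~\ref{prop:maximal} with $\theta = \frac13$ to each block. Let $N_j = \#B_j + 1$ and $r_j = (T/\min B_j)^{1/3}$. It suffices to choose the blocks such that $\sum_j \Delta(N_j,r_j) < \infty$. Indeed, the Borel--Cantelli lemma then shows that $\max_{n \in B_j} \|Y^n - Y\|_\infty \to 0$ almost surely on each $\Omega_m$, and $\P(\bigcup_m \Omega_m) = 1$.

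Under condition (b), let $B_j = \{n : 2^j \leq \log\log n < 2^{j+1}\}$. For large $j$ we have $\log\log N_j \lesssim 2^j$ and $\log\log(1/r_j) \gtrsim 2^j$, so that $\Delta(N_j,r_j) \lesssim 2^{-j\epsilon}$.

Under condition (a), let $B_j = \{n : 2^j \leq \log n < 2^{j+1}\}$. For large $j$ we have $\log N_j \lesssim 2^j$ and $\Lambda(r_j) \gtrsim 2^{j(1/2 + \epsilon)}$. Let $S_j = \sup_{s \in [r_j,1]} s/\rho(s)^2$. Then $u + \rho(u)^2 \leq (1 + S_j) \rho(u)^2$ on $[r_j,1]$, and hence
\[
  \Lambda(r_j) \leq (1 + S_j) \, \Lambda_*(r_j).
\]
If $\Lambda_*(r_j) \geq 2^{j\epsilon/2}$, then the first term in \eqref{eq:Delta} is $\lesssim j^2 2^{-j\epsilon/2}$. Otherwise $S_j \gtrsim 2^{j(1+\epsilon)/2}$, and the second term is $\lesssim 2^{-j\epsilon/2}$. In both cases the bound is summable.
\end{proof}

\section{Applications to equations with H\"older coefficients}\label{sec:Holder}

Throughout this section we assume that Property (YW) holds with $\rho(u) = u^\gamma$ for some $\gamma \in [\frac12,1]$. In this case \eqref{eq:Delta} gives
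\begin{equation}\label{eq:Delta Holder}
  \Delta(N,r) \leq \frac{2 (\log\log N)^2}{\log(1/r)} \quad \text{if } \gamma = \tfrac12, \qquad \quad \Delta(N,r) \leq \sqrt{\log N} \, r^{2\gamma - 1} \quad \text{if } \gamma > \tfrac12.
\end{equation}

\subsection{Pathwise rates}

The almost sure rates agree, up to lower order factors, with the rates in mean obtained in \cite{GR11}.

\begin{proposition}\label{prop:rates}
\leavevmode
\begin{enumerate}
  \item[(i)] For every $\epsilon > 0$ there exists a finite random variable $C$ such that, for all $n \geq 16$,
  \[
    \|Y^n - Y\|_\infty \leq
    \begin{cases}
      C \, (\log\log n)^{3+\epsilon}/\log n & \text{if } \gamma = \frac12,\\
      C \, n^{-(\gamma - \frac12) + \epsilon} & \text{if } \gamma > \frac12.
    \end{cases}
  \]
  \item[(ii)] Almost surely, $\|Y^n - Y\|_{\alpha\Hol} \to 0$ for every $\alpha < \frac12$. Moreover, for every $p > 2$, both $Y^n$ and its piecewise constant version $Y^n_{\kappa^n}$ converge to $Y$ in $p$-variation.
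\end{enumerate}
\end{proposition}

\begin{proof}
\emph{(i):} Let $\gamma = \frac12$. We apply Proposition~\ref{prop:maximal} to the block $\{n : 2^j \leq \log n < 2^{j+1}\}$ with $x = j^{3+\epsilon} 2^{-j}$. By \eqref{eq:Delta Holder}, the resulting probability is $\lesssim j^{-1-\epsilon}$. For $\gamma > \frac12$ we use the block $\{n : 2^j \leq n < 2^{j+1}\}$ with $x = j^2 2^{-j\theta(2\gamma - 1)}$ and $\theta$ close to $\frac12$, and the probability is $\lesssim j^{-3/2}$. In both cases the claim follows from the Borel--Cantelli lemma.

\emph{(ii):} Since Property (YW) is local, it also holds with $\gamma = \frac12$. Fix $\alpha \in (0,\frac12)$ and $m \in \N$, and let $\epsilon_n = (\log\log n)^4/\log n$. Let $\tau^n$ be defined as $\tau$ in the proof of Proposition~\ref{prop:maximal}, for the single error $Y^n - Y$ and with the threshold $1$ replaced by $\epsilon_n$. By (i), almost surely on $\Omega_m$, we have $\tau^n = T$ for all large $n$.

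For large $n$, \eqref{eq:coefficients} shows that, up to time $\tau^n$, the drift of $Y^n - Y$ is bounded by a constant, and its squared diffusion coefficient is bounded by $C\epsilon_n$. By the Dambis--Dubins--Schwarz theorem, each coordinate of the stopped martingale part is a Brownian motion composed with a $C\epsilon_n$-Lipschitz time change. By scaling, its $\alpha$-H\"older seminorm is bounded by $\sqrt{C\epsilon_n}$ times a random variable with the law of the $\alpha$-H\"older seminorm of a Brownian motion on $[0,T]$. This law has Gaussian tails. The Borel--Cantelli lemma therefore gives, almost surely,
\[
  \|Y^n - Y\|_{\alpha\Hol} = O\big(1 + \sqrt{\epsilon_n \log n}\big) = O\big((\log\log n)^2\big).
\]
Interpolating with $\|Y^n - Y\|_\infty = O(\epsilon_n)$ yields convergence in every H\"older seminorm with exponent less than $\alpha$, and hence, as $\alpha < \frac12$ is arbitrary, in $p$-variation for every $p > 2$. Finally,
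\[
  \|Y^n_{\kappa^n} - Y\|_p \leq \|Y^n - Y\|_p + \|Y_{\kappa^n} - Y\|_p,
\]
and the last term tends to zero by interpolation, since $Y$ is continuous and has finite $p'$-variation for all $p' > 2$.
\end{proof}

\subsection{Square-root diffusions}

Proposition~\ref{prop:rates} applies with $\gamma = \frac12$ to the Cox--Ingersoll--Ross equation
\[
  \mathrm{d}Y_t = (a_0 - a_1 Y_t) \dd t + a_2 \sqrt{|Y_t|} \dd W_t,
\]
for all values of the parameters, and equally with $Y_t^+$ in place of $|Y_t|$. In particular, the Feller condition $2a_0 \geq a_2^2$, which keeps the solution away from zero and is needed for the results on domains in \cite{Gyo98,JKN09}, can be dropped. The same holds for Wright--Fisher equations, where $\sigma(x) = \sqrt{(x(1-x))^+}$, and for systems of square-root diffusions which interact through a Lipschitz drift. The simplest example already shows that the logarithmic rate is genuine.

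\begin{proposition}
Let $T = 1$, $y_0 = 1$, $b = 0$ and $\sigma(x) = \sqrt{|x|}$. With positive probability,
\[
  \limsup_{n \to \infty} \, (\log n) \, \|Y^n - Y\|_\infty > 0.
\]
\end{proposition}

\begin{proof}
Let $n$ be even, and put $V_i = n Y^n_{i/n}$. Then $V_0 = n$ and $V_{i+1} = V_i + \sqrt{|V_i|} \, G_i$, where the $G_i$ are independent standard Gaussian variables. As $\sup_{c \in \R} \E[|c + G_0|^{-1/2}] < \infty$, we have
\[
  \E[|V_{i+1}|^{-1/2}] \lesssim \E[|V_i|^{-1/4}] \leq \E[|V_i|^{-1/2}]^{1/2}.
\]
These moments are thus bounded uniformly in $i$ and $n$, and $\P(|V_i| < \delta) \lesssim \sqrt\delta$ for $\delta \in (0,1)$.

Let $\phi$ be the even convex function with $\phi(0) = 0$ and $\phi''(v) = 1/(1 + |v|)$. Using Taylor's formula on the event $\{|G_0| \leq 1\}$, and convexity elsewhere, we find a constant $c > 0$ such that
\[
  \E\big[\phi(v + \sqrt{|v|} \, G_0)\big] - \phi(v) \geq \frac{2c |v|}{1 + |v|} \geq c \delta \, \1_{\{|v| \geq \delta\}}.
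\]
Let $A = \delta^2 n/\log n$ and $\tau = \min\{i \geq n/2 : |V_i| > A\} \wedge n$. Since $\phi(v) \leq |v| \log(1 + |v|)$, optional stopping gives, for all sufficiently large $n$,
\[
  c\delta \, \E\big[\#\{n/2 \leq i < \tau : |V_i| \geq \delta\}\big] \leq \E\Big[\phi\Big(A + \sqrt A \max_{i < n} |G_i|\Big)\Big] \lesssim A \log A \leq \delta^2 n.
\]
The expectation on the left is at least $\frac n2 \P(\tau = n) - \sum_{i < n} \P(|V_i| < \delta)$, and so $\P(\tau = n) \lesssim \sqrt\delta$.

The process $4Y$ is a squared Bessel process of dimension zero, and is absorbed at $0$ before time $\frac12$ with some probability $q > 0$. If this happens and $\tau < n$, then $\|Y^n - Y\|_\infty \geq \delta^2/\log n$. For small fixed $\delta$, this inequality thus has probability at least $q/2$ for every large even $n$. It therefore holds for infinitely many $n$ with probability at least $q/2$.
\end{proof}

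\subsection{Adapted partitions}

Since $\Delta(N,r)$ grows slowly in $N$, the partitions need not be equidistant, nested or deterministic, and their mesh size may vanish more slowly than any power of $n$.

\begin{proposition}
Let $(\cP^n)_{n \in \N}$ be a sequence of adapted partitions. Suppose that, for some $\epsilon > 0$ and all $n$ beyond some deterministic index,
\[
  |\cP^n| \leq
  \begin{cases}
    \exp(-(\log\log n)^{2+\epsilon}) & \text{if } \gamma = \frac12,\\
    (\log n)^{-\frac{1+\epsilon}{2\gamma - 1}} & \text{if } \gamma > \frac12.
  \end{cases}
\]
Then $\|Y^{\cP^n} - Y\|_\infty \to 0$ almost surely.
\end{proposition}

\begin{proof}
We argue as in the proof of Theorem~\ref{thm:main}, using \eqref{eq:Delta Holder}. For $\gamma = \frac12$, the blocks $\{n : 2^j \leq \log\log n < 2^{j+1}\}$ give $\Delta \lesssim 2^{-j\epsilon}$. For $\gamma > \frac12$, the blocks $\{n : 2^j \leq \log n < 2^{j+1}\}$ give $\Delta \lesssim 2^{j(1/2 - \theta(1+\epsilon))}$, which is summable for $\theta$ close to $\frac12$.
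\end{proof}

\begin{remark}
For $\gamma = 1$ the condition reads $|\cP^n| \leq (\log n)^{-1-\epsilon}$. This is close to the condition $|\cP^n| = o(1/\log n)$ of Dudley \cite{Dud73} for the almost sure convergence of Brownian quadratic variation, which cannot be relaxed to $O(1/\log n)$ by \cite{FdlV74}.
\end{remark}

\section{Divergence under the Yamada--Watanabe condition}\label{sec:divergence}

In this section we take $T = 1$, $k = d = 1$, $y_0 = 0$ and $b = 0$. Very rough elliptic coefficients are known to destroy pathwise uniqueness \cite{Bar82}. The coefficient below is regular enough for pathwise uniqueness, so that the Euler scheme converges in probability by \cite{GK96}.

\begin{theorem}\label{thm:divergence}
There exist a function $\sigma \colon \R \to [1,3]$ and a modulus $\rho$, with $|\sigma(x) - \sigma(y)| \leq \rho(|x - y|)$ for all $x, y \in \R$, such that the following hold.
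\begin{enumerate}
  \item[(i)] There is a constant $c > 0$ such that, for every $\epsilon > 0$ and all sufficiently small $r$,
  \[
    \Lambda(r) \geq \big(\log \tfrac1r\big)^{\frac12 - \epsilon} \qquad \text{and} \qquad \Lambda_*(r) \geq c \log\log \tfrac1r.
  \]
  In particular, the equation $\mathrm{d}Y_t = \sigma(Y_t) \dd W_t$ satisfies Property \textup{(YW)}.
  \item[(ii)] Almost surely, $\limsup_{n \to \infty} Y^n_1 = \infty$ and $\liminf_{n \to \infty} Y^n_1 = -\infty$.
\end{enumerate}
\end{theorem}

The coefficient is a lacunary series. Starting from $\epsilon_1 = \frac14$, we define recursively
\[
  \theta_j = \frac{j}{\epsilon_j}, \qquad N_j = \big\lceil e^{3\theta_j^2} \big\rceil, \qquad \lambda_j = N_j^{-3}, \qquad \epsilon_{j+1} = \lambda_j^{2j},
\]
and note that $\epsilon_{j+1} \leq \epsilon_j/2$ and $\lambda_{j+1} \leq \lambda_j/2$. We then set
\[
  \sigma(x) = 2 + \sum_{j=1}^\infty \epsilon_j \cos\Big(\frac{x}{\lambda_j}\Big) \qquad \text{and} \qquad \rho(u) = \sum_{j=1}^\infty \epsilon_j \min\Big\{2, \frac{u}{\lambda_j}\Big\}.
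\]
Clearly $1 \leq \sigma \leq 3$, and $\rho$ is a modulus for $\sigma$. A scheme with about $N_j^2$ steps cannot resolve the wavelength $\lambda_j$, and so the $j$-th term acts on it as an extra noise of size $\epsilon_j$. We will show that these noises are nearly independent for $N_j$ different grids, so that one of them produces a drift of order $j$.

Fix $j$, and abbreviate $\theta = \theta_j$, $N = N_j$ and $\lambda = \lambda_j$. For $n \in B := \{N^2 + 1, \ldots, N^2 + N\}$, let
\[
  c^n_t = \cos\Big(\frac{Y^n_{\kappa^n_t}}{\lambda}\Big) \qquad \text{and} \qquad Z^n = \exp\bigg(\theta \int_0^1 c^n_t \dd W_t - \frac{\theta^2}{2} \int_0^1 (c^n_t)^2 \dd t\bigg).
\]
Let $\Q^n$ be the probability measure with density $Z^n$. For $n \neq n'$, let $\Q^{n,n'}$ be defined in the same way, with $c^n + c^{n'}$ in place of $c^n$.

\begin{lemma}\label{lem:decorrelation}
For distinct $n, n' \in B$, and with constants which do not depend on $j$,
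\[
  \E^{\Q^{n,n'}}\bigg[\bigg|\int_0^1 c^n_t c^{n'}_t \dd t\bigg|\bigg] \lesssim \frac1N \qquad \text{and} \qquad \E^{\Q^n}\bigg[\bigg|\int_0^1 \sigma(Y^n_{\kappa^n_t}) \, c^n_t \dd t - \frac{\epsilon_j}{2}\bigg|\bigg] \lesssim \frac1N.
\]
\end{lemma}

\begin{proof}
For the first estimate, let $\Q = \Q^{n,n'}$, and let $0 = t_0 < t_1 < \cdots$ be the union of the two grids. For the second, let $\Q = \Q^n$, and let $(t_l)$ be the grid with $n$ steps. In both cases
\[
  \frac{1}{4N^4} \leq t_l - t_{l-1} \leq \frac{1}{N^2}.
\]
By Girsanov's theorem, under $\Q$ the process $W$ is a Brownian motion plus a drift which, on $[t_{l-1},t_l)$, is constant and $\cF_{t_{l-1}}$-measurable. If $t_l$ belongs to the grid with $n$ steps and $l \geq 1$, then, conditionally on $\cF_{t_{l-1}}$, the variable $Y^n_{t_l}$ is therefore Gaussian with variance at least $1/(4N^4)$. Hence
\begin{equation}\label{eq:oscillation}
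  \big|\E^{\Q}[\cos(\omega Y^n_{t_l}) \,|\, \cF_{t_{l-1}}]\big| \leq e^{-N^2/32} \qquad \text{for all} \quad \omega \geq \frac{1}{2\lambda},
\end{equation}
and in the first case the same is true for $n'$.

Suppose that $F_l$ is $\cF_{t_l}$-measurable, that $|F_l| \leq 3$, and that $|\E^{\Q}[F_l \,|\, \cF_{t_{l-1}}]| \leq 3e^{-N^2/32}$ for all $l$ outside a deterministic set of at most $N$ indices which contains $0$. Then
\begin{equation}\label{eq:average}
  \E^{\Q}\bigg[\bigg|\sum_l (t_{l+1} - t_l) F_l\bigg|\bigg] \lesssim \frac1N.
\end{equation}
Indeed, the exceptional indices contribute at most $3/N$, and the conditional expectations at most $3e^{-N^2/32}$. What remains is a sum of martingale differences with second moment at most $9 \sum_l (t_{l+1} - t_l)^2 \leq 9/N^2$.

For the first estimate we take $F_l = c^n_{t_l} c^{n'}_{t_l}$. The two grids have $\gcd(n,n') \leq |n - n'| < N$ common points in $[0,1)$. At any other point $t_l$, one of the two factors is $\cF_{t_{l-1}}$-measurable, and \eqref{eq:oscillation} applies to the other. Thus \eqref{eq:average} gives the claim.

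For the second estimate, the product formula for cosines shows that
\[
  \sigma(x) \cos\Big(\frac x\lambda\Big) = \frac{\epsilon_j}{2} + g(x) + e(x).
\]
Here $e$ collects the terms of $\sigma$ with index greater than $j$, so that $|e| \leq 2\epsilon_{j+1} \leq 2/N$. The function $g$ is a finite sum $\sum_i a_i \cos(\omega_i x)$ with $\sum_i |a_i| \leq 3$ and $\omega_i \geq 1/(2\lambda)$. It remains to apply \eqref{eq:average} with $F_l = g(Y^n_{t_l})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:divergence}]
\emph{(i):} Let $j \geq 2$ and $r \in [\epsilon_{j+1}^2,\epsilon_j^2]$. Then
\begin{equation}\label{eq:log r}
  \log \tfrac1r \leq 12 j \log N_j \lesssim j^3 \epsilon_j^{-2}.
\end{equation}
For all $u$ we have $\rho(u) \leq u/\lambda_{j-1} + 4\epsilon_j$. Hence $\rho(u) \leq 5\epsilon_j$ on $[\epsilon_j^2,\lambda_{j-1}\epsilon_j]$, and $\rho(u) \leq 5\sqrt u$ on $[\epsilon_j^2,\lambda_{j-1}^2]$. Integrating over these intervals, and recalling that $\lambda_{j-1} = \epsilon_j^{1/(2j-2)}$, we obtain
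\[
  \Lambda(r) \geq \frac{1}{25} \Big(\epsilon_j^{-1 + \frac{1}{2j-2}} - 1\Big) \qquad \text{and} \qquad \Lambda_*(r) \geq \frac{1}{26} \log \frac{\lambda_{j-1}^2}{\epsilon_j^2} \geq \frac{1}{26} \log \frac{1}{\epsilon_j}.
\]
Since $j \lesssim \log(1/\epsilon_j)$, comparing these bounds with \eqref{eq:log r} proves (i).

\emph{(ii): Step 1.} Fix $j$ and $n \in B$. Under $\Q^n$, the process $\widetilde W = W - \theta \int_0^\cdot c^n_t \dd t$ is a Brownian motion, and
\[
  Y^n_1 = \int_0^1 \sigma(Y^n_{\kappa^n_t}) \dd \widetilde W_t + \theta \int_0^1 \sigma(Y^n_{\kappa^n_t}) \, c^n_t \dd t.
\]
The first term has second moment at most $9$. By Lemma~\ref{lem:decorrelation}, the second differs from $\theta \epsilon_j/2 = j/2$ by a random variable whose first absolute moment is $\lesssim \theta/N \lesssim 1/j$. The inequalities of Chebyshev and Markov give
\begin{equation}\label{eq:tilted}
  \Q^n(Y^n_1 \leq j/4) \lesssim j^{-2}.
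\end{equation}

\emph{Step 2.} We show that the average $\bar Z = N^{-1} \sum_{n \in B} Z^n$ is close to its mean $1$. We have $\E[(Z^n)^2] \leq e^{\theta^2}$. For $n \neq n'$, let $S = \int_0^1 c^n_t c^{n'}_t \dd t$. Since $|S| \leq 1$,
\[
  \E[Z^n Z^{n'}] = \E^{\Q^{n,n'}}\big[e^{\theta^2 S}\big] \leq 1 + \theta^2 e^{\theta^2} \, \E^{\Q^{n,n'}}[|S|].
\]
By Lemma~\ref{lem:decorrelation} and the bound $N \geq e^{3\theta^2}$, it follows that
\[
  \E[(\bar Z - 1)^2] \lesssim \frac{\theta^2 e^{\theta^2}}{N} \lesssim e^{-\theta^2} \leq e^{-j^2}.
\]

\emph{Step 3.} Let $E_j = \{\max_{n \in B} Y^n_1 \leq j/4\}$. By \eqref{eq:tilted} and Step 2,
\[
  \P(E_j) \leq \frac1N \sum_{n \in B} \Q^n(E_j) + \E[|\bar Z - 1|] \lesssim j^{-2} + e^{-j^2/2}.
\]
The Borel--Cantelli lemma now shows that $\limsup_n Y^n_1 = \infty$ almost surely. As $\sigma$ is even, replacing $W$ by $-W$ replaces $Y^n$ by $-Y^n$, and the statement for the lower limit follows.
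\end{proof}

\end{document}
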